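# A short proof of global well-posedness for the intermediate NLS equation on a nonzero background

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akahori, Badreddine, Ibrahim and Kishimoto proved local and global well-posedness for the generalized intermediate NLS equation in a Zhidkov-type space, with a uniform bound in the integrable defocusing case. We give a short, self-contained proof of these theorems and of their deep-water limit. The local theory follows from one linear $L^2$ estimate. The global theory follows from energy conservation and one further identity, valid for all values of the parameters. The proof also removes several hypotheses and improves an exponential growth bound to a quadratic one.

## 1. Introduction

### 1.1. Results

For $\alpha,\beta\in\mathbb R$ and $0<\delta\le\infty$, consider
$$
iu_t-u_{xx}=u\,(i\alpha-\beta T_\delta)\,\partial_x|u|^2,\qquad (t,x)\in\mathbb R^2. \tag{1}
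$$
Here $T_\delta$ has symbol $-i\coth(\delta\xi)$, and $T_\infty=H$ is the Hilbert transform. Thus $K:=T_\delta\partial_x$ has the even, nonnegative symbol $\xi\coth(\delta\xi)$, or $|\xi|$ if $\delta=\infty$.

Write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$. For integers $k\ge1$, set
$$
X^k=\{f\in L^\infty:f_x\in H^{k-1}\},\qquad \|f\|_{X^k}=\|f\|_{L^\infty}+\|f_x\|_{H^{k-1}},
$$
$$
\mathcal Z^k_\rho=\{f\in X^k:|f|^2-\rho^2\in L^2\},\qquad \mathcal Z^k=\bigcup_{\rho\ge0}\mathcal Z^k_\rho .
$$
The background of $f\in\mathcal Z^k$ is $\rho_f=\lim_{|x|\to\infty}|f(x)|$. The metric on $\mathcal Z^k$ is induced by the map $f\mapsto(f,|f|^2-\rho_f^2)\in X^k\times L^2$.

As in [ABIK], $T_\delta\partial_x|u|^2$ means $K(|u|^2-\rho_u^2)$ for $u\in\mathcal Z^2$. If $\delta=\infty$, equation (1) makes sense for all $u\in X^2$. Solutions are understood in the sense of distributions.

**Theorem A (local theory).** *Let $\alpha,\beta\in\mathbb R$, $0<\delta\le\infty$ and $M_0>0$. There is a time $T$ with*
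$$c\,(1+M_0^4)^{-1}\le T\le1,$$
*where $c>0$ depends only on $\alpha$, $\beta$ and $\min(\delta,1)$, such that the following holds. For every $\phi\in\mathcal Z^2$ with $\|\phi\|_{X^2}\le M_0$, equation (1) has a unique solution $u\in C([-T,T];\mathcal Z^2)$ with $u(0)=\phi$. Moreover:*

1. *the map $\phi\mapsto u$ is continuous from this set of data into $C([-T,T];\mathcal Z^2)$;*
2. *$\rho_{u(t)}=\rho_\phi$ for all $t$;*
3. *if $\phi\in\mathcal Z^k$ with $k\ge3$, then $u\in C([-T,T];\mathcal Z^k)$.*

*If $\delta=\infty$, all of this except item 2 also holds with the spaces $X^k$ in place of $\mathcal Z^k$.*

**Theorem B (global theory).** *Let $\alpha\in\mathbb R$, $\beta\ge0$ and $0<\delta\le\infty$. Then (1) is globally well-posed in $\mathcal Z^2$: the conclusions of Theorem A in the spaces $\mathcal Z^k$ hold for every $T>0$. If $\alpha\ne0$ and $\rho=\rho_\phi>0$, there is a constant $C$ such that, for all $t\in\mathbb R$,*
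$$
\|u(t)\|_{X^1}+\big\||u(t)|^2-\rho^2\big\|\le C,\qquad
\|u_{xx}(t)\|\le C\big(1+|\alpha^2-\beta^2|\,|t|\big)^2. \tag{2}
$$
*In particular, if $\beta=|\alpha|\neq0$ and $\rho>0$, then*
$$\sup_{t\in\mathbb R}\Big(\|u(t)\|_{X^2}^2+\big\||u(t)|^2-\rho^2\big\|\Big)<\infty .$$

**Corollary C (deep-water limit).** *Let $\alpha,\beta\in\mathbb R$. Suppose that $\phi_\delta\in\mathcal Z^2$ and that $\phi_\delta\to\phi_\infty$ in $X^2$ as $\delta\to\infty$. Let $u_\delta$ and $u_\infty$ be the corresponding maximal solutions, and let $I\ni0$ be a compact interval in the lifespan of $u_\infty$. Then $u_\delta$ exists on $I$ for large $\delta$, and $u_\delta\to u_\infty$ in $C(I;X^2)$. If $\phi_\delta\to\phi_\infty$ in $\mathcal Z^2$, the convergence holds in $C(I;\mathcal Z^2)$.*

### 1.2. Previous work

The best previous results are due to Akahori, Badreddine, Ibrahim and Kishimoto [ABIK, Theorems 1.1, 1.3, 1.4 and Corollary 1.2]. They prove the statements above with the following restrictions.

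- In Theorem A at finite depth, they also require a bound on $\||\phi|^2-\rho_\phi^2\|$. For $\delta\ge1$ this norm may be weighted by $\delta^{-4/3}$, and they leave the optimality of that exponent open.
- In Theorem B, global existence requires $\alpha\ne0$ and $\rho>0$. For $\beta\ne|\alpha|$, their bound on $\|u_{xx}(t)\|$ is exponential.
- In Corollary C, they assume $\delta^{-4/3}\||\phi_\delta|^2-\rho_{\phi_\delta}^2\|\to0$.

To my knowledge, theirs is the only earlier proof for finite depth and nonzero background. The integrable equations at infinite depth were studied on a nonzero background by Chen [C] (defocusing) and Sun [Su] (focusing).

For decaying data, the theory goes back to de Moura [dM] and de Moura–Pilod [dMP]. Local well-posedness is now known in $H^s$ for all $s>0$ (Chapouto–Forlano–Laurens [CFL2]), and Hadama [H] treats small data in $L^2$. Zhang [Z] gives an energy-method proof for $\delta=\infty$ in Hardy–Sobolev spaces. These results for decaying data do not apply when $\rho>0$.

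### 1.3. What is new

The main contribution is the proof, which rests on three simplifications.

1. **One linear estimate handles all derivative loss.** In [ABIK], nonlinear modified energies are built separately for second derivatives, higher derivatives and differences. They are then combined with weak compactness and frequency envelopes. Here Lemma 1 yields existence, uniqueness, persistence of regularity, continuous dependence and the deep-water limit.

2. **The local theory takes place in the Banach algebra $X^k$.** Up to a phase rotation, finite depth only adds a convolution with an $L^1$ function. No estimates in the nonlinear space $\mathcal Z^k$ are needed. The condition $|u|^2-\rho^2\in L^2$ is recovered afterwards from the continuity equation.

3. **One identity gives both second-order bounds.** In [ABIK], the exponential bound uses five correctors. The uniform bound uses nine more, in a computation that is only outlined. Identity (15) below covers both cases and is derived in full.

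Several ideas are borrowed. The correction term in Lemma 1 is a linear version of the correctors in [ABIK], in the spirit of Shatah's normal forms [Sh]. The passage to rough data is the argument of Bona and Smith [BS]. Comparing $T_\delta\partial_x$ with $H\partial_x$ goes back to [dMP].

The gauge transform in Section 4 is the classical one for derivative NLS equations [OT]; see also [dM, Su]. Starting a higher energy from $\|v_t\|^2$ follows Planchon–Tzvetkov–Visciglia [PTV]. A Cotlar-type identity such as (18) also underlies the Lax pair in [CFL1]. No result from these papers is assumed.

### 1.4. Conventions

We write $\partial=\partial_x$, $k\vee2=\max(k,2)$, $X^0=L^\infty$, $X^\infty=\bigcap_kX^k$ and $CX^k=C([0,T];X^k)$. An integral without limits is over $x\in\mathbb R$. We argue for $t\ge0$; every argument applies equally backward in time.

Leibniz's rule, the embedding $H^1\subset L^\infty$ and duality give
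$$
\|fh\|_{X^k}\lesssim_k\|f\|_{X^k}\|h\|_{X^{k-1}}+\|f\|_{X^{k-1}}\|h\|_{X^k},\qquad
\|fh\|_{H^{\pm1}}\lesssim\|f\|_{X^1}\|h\|_{H^{\pm1}}. \tag{3}
$$
Fix $0\le\chi\in C_c^\infty(\mathbb R)$ with $\int\chi=1$, and put $\chi_\varepsilon=\varepsilon^{-1}\chi(\cdot/\varepsilon)$. Then
$$
\|f-\chi_\varepsilon*f\|\lesssim\varepsilon\|f_x\|,\qquad
\|f\|_{L^\infty}\lesssim\|\chi*f\|_{L^\infty}+\|f_x\|. \tag{4}
$$

## 2. Local theory for a model equation

Let $S$ be a Fourier multiplier with real symbol $s(\xi)$, and let $g\in L^1(\mathbb R)$. Assume that $\|s\|_{L^\infty}+\|g\|_{L^1}\le\sigma$, where $\sigma\ge1$. We study
$$
u_t+iu_{xx}=N(u):=u\,S\partial|u|^2+iu\,(g*|u|^2). \tag{5}
$$
In this section, constants depend on $S$ and $g$ only through $\sigma$. The part of the linearization of $N$ that loses a derivative is
$$
\Lambda_uw:=u\,S\partial(\bar uw+u\bar w).
$$

### 2.1. The linear estimate

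**Lemma 1.** *Let $u\in CX^2$ solve (5), with $\|u\|_{CX^2}\le M$ and $M\ge1$. Suppose that $w\in C([0,T];H^1)$ and $f\in C([0,T];L^2)$ satisfy*
$$w_t+iw_{xx}=\Lambda_uw+f.$$
*Then*
$$
\|w(t)\|\lesssim\|w(0)\|+\int_0^t\big(M^4\|w\|+M^2\|f\|\big)\,d\tau .
$$

*Proof.* Put $z=u\bar w$, so that $\Lambda_uw=uS\partial(z+\bar z)$. Since $u\bar w_{xx}=z_{xx}-2\partial(u_x\bar w)+u_{xx}\bar w$, we have
$$
z_t=iz_{xx}+h,\qquad h=N(u)\bar w-2i\,\partial(u_x\bar w)+u\,\overline{(\Lambda_uw+f)} .
$$
As $S$ is bounded on $H^1$, we have $\|N(u)\|_{L^\infty}\lesssim M^3$. Together with $\|u_x\|_{L^\infty}\lesssim M$ and (3), this gives
$$\|h\|_{H^{-1}}\lesssim M^3\|w\|+M\|f\|.$$
Both $w$ and $z$ belong to $C_tH^1\cap C^1_tH^{-1}$, which justifies the differentiations below.

The operator $S\partial$ is skew-adjoint, so $\operatorname{Re}\int z\,S\partial\bar z=0$. Hence
$$
\frac d{dt}\|w\|^2=2\operatorname{Re}\int z\,S\partial z+2\operatorname{Re}\int\bar wf .
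$$
To cancel the first term at high frequencies, let $\lambda=2\sigma M^2$, and let $B$ be the multiplier with symbol $\xi^{-1}s(\xi)\mathbf 1_{|\xi|>\lambda}$. Set
$$
Q=\|w\|^2+\operatorname{Re}\int z\,Bz .
$$
Since $|\int zBz|\le\sigma\lambda^{-1}M^2\|w\|^2$, we have $\frac12\|w\|^2\le Q\le\frac32\|w\|^2$. The equation for $z$ gives
$$
Q'=2\operatorname{Re}\int z\,(S\partial+iB\partial^2)z+\operatorname{Re}\int(h\,Bz+z\,Bh)+2\operatorname{Re}\int\bar wf .
$$
The symbol of $S\partial+iB\partial^2$ is $i\xi s(\xi)\mathbf 1_{|\xi|\le\lambda}$, which is $O(M^2)$. Also, $B$ maps $L^2\to H^1$ and $H^{-1}\to L^2$ with norm $O(1)$. Therefore
$$|Q'|\lesssim\|w\|\big(M^4\|w\|+M^2\|f\|\big).$$
Integrate, take the supremum over $[0,t]$, and divide by $\sup_{[0,t]}\|w\|$. ∎

### 2.2. Differentiating the equation

**Lemma 2.** *For $l\ge1$ and $u\in X^{l+1}$, put $R_l(u)=\partial^lN(u)-\Lambda_u\partial^lu$. Then*
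$$
\|R_l(u)-R_l(v)\|\lesssim_l\big(\|u\|_{X^{l\vee2}}+\|v\|_{X^{l\vee2}}\big)^2\|u-v\|_{X^l},
$$
$$
\|R_l(u)\|\lesssim_l\|u\|_{X^{(l-1)\vee2}}^2\|u\|_{X^l}.
$$

*Proof.* Convolution with $g$ is bounded on every $X^k$, so (3) handles the term containing $g$. By Leibniz's rule, the rest of $R_l(u)$ is a linear combination of trilinear expressions
$$
\partial^{a_1}f_1\;S\big(\partial^{a_2}f_2\,\partial^{a_3}\bar f_3\big),\qquad a_1+a_2+a_3=l+1,\quad a_1,a_2,a_3\le l,
$$
evaluated at $f_1=f_2=f_3=u$.

For any $b\in\{1,2,3\}$ with $a_b\ge1$, the $L^2$ norm of such an expression is at most
$$
C\,\|f_b\|_{X^{a_b}}\prod_{b'\ne b}\|f_{b'}\|_{X^{a_{b'}+1}} . \tag{6}
$$
For $b=2,3$ this follows from the boundedness of $S$ on $L^2$. For $b=1$, note that $a_2+a_3\ge1$. The argument of $S$ therefore lies in $H^1$ by (3), and $S$ maps $H^1$ into $L^\infty$.

If $l\ge2$, choose $b$ with $a_b$ maximal. The three regularity indices in (6) then lie in $[1,l]$ and add up to $l+3$. In particular, for $l\ge3$ at most one of them equals $l$.

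If $l=1$, the indices are $1,1,2$, and the index $2$ can be placed on either of the two differentiated factors. So any prescribed factor can be measured in $X^1$. Both estimates now follow by trilinearity. ∎

**Lemma 3.** *Let $k\ge1$ and $T\le1$, and let $u\in CX^{k+1}$ solve (5).*

*(a) If $k\ge2$ and $\|u\|_{CX^2}\le M$ with $M\ge1$, then*
$$
\|u(t)\|_{X^k}\lesssim_k\|u(0)\|_{X^k}+M^2\int_0^t\big(M^2+\|u\|_{X^{k-1}}^2\big)\|u\|_{X^k}\,d\tau. \tag{7}
$$

*(b) Let $v\in CX^{k+1}$ solve $v_t+iv_{xx}=N(v)+\eta$, where $\eta\in CX^k$. Put*
$$D_l=\|u(0)-v(0)\|_{X^l}+\|\eta\|_{CX^l}.$$
*Then*
$$
\|u-v\|_{CX^k}\le C\big(D_k+D_1\|v\|_{CX^{k+1}}\big), \tag{8}
$$
*where $C$ depends only on $k$, $\sigma$ and a bound for $u,v$ in $CX^{k\vee2}$.*

*Proof.* Let $y=u-v$, and let $M\ge1$ bound $u$ and $v$ in $CX^2$. For $1\le l\le k$, Lemma 1 applies to $w=\partial^ly$ with forcing term
$$
f_l=(\Lambda_u-\Lambda_v)\partial^lv+R_l(u)-R_l(v)-\partial^l\eta .
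$$
By (3),
$$
\|(\Lambda_u-\Lambda_v)\partial^lv\|\lesssim M\|y\|_{X^1}\|v\|_{X^{l+1}}. \tag{9}
$$
Convolution with $\chi$ maps both $H^{-1}$ and $L^\infty$ into $L^\infty$. The equation for $y$ therefore gives
$$\|\chi*y_t\|_{L^\infty}\lesssim M^2\|y\|_{X^1}+\|\eta\|_{L^\infty}.$$
Combining this with (4) and Lemma 1, we obtain
$$
\|y(t)\|_{X^k}\lesssim_k\|y(0)\|_{X^k}+\int_0^t\Big(M^4\|y\|_{X^k}+M^2\sum_{l=1}^k\|f_l\|+\|\eta\|_{L^\infty}\Big)d\tau .
$$

For (a), take $v=\eta=0$ and use the second estimate of Lemma 2.

For (b), use the first estimate of Lemma 2. When $k=1$, the right side of (9) is at most $M^2\|y\|_{X^1}$, so Gronwall's inequality gives $\|y\|_{CX^1}\le CD_1$. For general $k$, insert this bound into (9) and apply Gronwall's inequality again. ∎

### 2.3. Well-posedness of the model equation

**Proposition 4.** *Solutions of (5) in $CX^2$ are determined by their initial data. Moreover, there is $c_\sigma\in(0,1]$ such that the following holds with $T=c_\sigma(1+M_0)^{-4}$. If $k\ge2$, $\phi\in X^k$ and $\|\phi\|_{X^2}\le M_0$, then (5) has a solution $u\in CX^k$ with $u(0)=\phi$. Subject to the bounds $M_0$ and $\sigma$, this solution depends continuously in $CX^k$ on $(\phi,g)\in X^k\times L^1$.*

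*Proof.* Uniqueness is (8) with $k=1$.

*Smooth data.* Let $\phi\in X^\infty$. Replace $S$ by the multiplier $S_m$ with symbol $s(\xi)\mathbf 1_{|\xi|\le m}$. The new equation is still of the form (5), with the same $\sigma$.

Since $S_m\partial$ maps $X^1$ into every $H^k$, the new nonlinearity is locally Lipschitz on every $X^k$. For $k\ge2$, its $X^k$ norm is at most $C_{m,k}\|u\|_{X^{k-1}}^2\|u\|_{X^k}$, by (3). The free group $e^{-it\partial^2}$ is strongly continuous on $X^k$, because $|e^{it\xi^2}-1|\le2|t|^{1/2}|\xi|$ (cf. [G]). Picard iteration and Gronwall's inequality thus give a solution $u_m$, which continues in $X^\infty$ as long as its $X^2$ norm stays bounded.

Let $C_0\ge1$ be the constant in (7) for $k=2$. Set $M=2C_0(1+M_0)$ and $T=(8C_0M^4)^{-1}$. As long as $t\le T$ and $\|u_m\|_{X^2}\le M$ on $[0,t]$, estimate (7) gives
$$\|u_m(t)\|_{X^2}\le \tfrac12M+2C_0TM^5=\tfrac34M.$$
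By continuity, $u_m$ exists on $[0,T]$. Induction on $k$, using (7) and Gronwall's inequality, yields the following bounds uniformly in $m$:
$$
\|u_m\|_{CX^2}\le M,\qquad
\|u_m\|_{CX^{k+1}}\le C\big(k,M_0,\|\phi\|_{X^k}\big)\,\|\phi\|_{X^{k+1}}\quad(k\ge2). \tag{10}
$$

For $m'>m$, the function $u_{m'}$ solves the $m$-th equation with error
$$\eta=u_{m'}(S_{m'}-S_m)\partial|u_{m'}|^2.$$
By (10), this error is $O(1/m)$ in every $CX^k$. By (8), the sequence $(u_m)$ is Cauchy in every $CX^k$. Its limit solves (5) and satisfies (10).

*General data.* Let $\phi\in X^k$, and let $u^\varepsilon$ be the solution with data $\phi^\varepsilon=\chi_\varepsilon*\phi\in X^\infty$. Mollification increases no $X^l$ norm. As $\varepsilon\to0$,
$$
\|\phi-\phi^\varepsilon\|_{X^k}\to0,\qquad
\|\phi-\phi^\varepsilon\|_{X^1}=O(\varepsilon),\qquad
\|\phi^\varepsilon\|_{X^{k+1}}=o(1/\varepsilon).
$$
The second relation follows from (4). The third holds because $\int\chi'=0$, so that $\varepsilon\partial^{k+1}\phi^\varepsilon=(\chi')_\varepsilon*\partial^k\phi\to0$ in $L^2$.

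Take any sequence $(\phi_\nu,g_\nu)\to(\phi,g)$ in $X^k\times L^1$ that obeys the bounds $M_0$ and $\sigma$ and has $\phi_\nu\in X^\infty$. Let $u_\nu$ be the corresponding solutions. For fixed $\varepsilon$, the function $u^\varepsilon$ solves the $\nu$-th equation with error $iu^\varepsilon\big((g-g_\nu)*|u^\varepsilon|^2\big)$, which tends to $0$ in $CX^k$. By (8) and (10),
$$
\limsup_{\nu\to\infty}\|u_\nu-u^\varepsilon\|_{CX^k}
\le C\Big(\|\phi-\phi^\varepsilon\|_{X^k}+\|\phi-\phi^\varepsilon\|_{X^1}\|\phi^\varepsilon\|_{X^{k+1}}\Big),
$$
with $C$ independent of $\varepsilon$. The right side tends to $0$ with $\varepsilon$.

Hence $(u_\nu)$ is Cauchy in $CX^k$, and its limit is the unique solution for $(\phi,g)$. This holds for every approximating sequence with smooth data, so a diagonal argument gives continuity along arbitrary sequences. ∎

Iterating Proposition 4 gives a maximal solution for each $\phi\in X^2$, with the usual properties:

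- Its $X^2$ norm is unbounded near any finite endpoint of its lifespan.
- It is continuous in $X^k$ if $\phi\in X^k$.
- On any compact interval $I\ni0$ in its lifespan, the solutions for nearby $(\phi,g)\in X^2\times L^1$ exist and depend continuously on $(\phi,g)$ in $C(I;X^2)$.

## 3. Proof of Theorem A and Corollary C

With $\hat f(\xi)=\int e^{-ix\xi}f$, define $G_\infty=0$ and, for $\delta<\infty$,
$$
\widehat{G_\delta}(\xi)=\xi\coth(\delta\xi)-|\xi|=\frac{2|\xi|}{e^{2\delta|\xi|}-1}.
$$
The function $\widehat{G_1}$ is real and even, and belongs to $H^1$. Hence $G_1$ is real and $(1+|x|)G_1\in L^2$, so $G_1\in L^1$. By scaling,
$$\|G_\delta\|_{L^1}=\delta^{-1}\|G_1\|_{L^1},\qquad \int G_\delta=\delta^{-1}.$$
For $u\in\mathcal Z^2_\rho$ we therefore have
$$
K(|u|^2-\rho^2)=H\partial|u|^2+G_\delta*|u|^2-\rho^2/\delta .
$$
Consequently, $u\in C(I;\mathcal Z^2_\rho)$ solves (1) if and only if
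$$
e^{i\beta\rho^2t/\delta}u\quad\text{solves (5) with}\quad S=\alpha+i\beta H,\quad g=\beta G_\delta. \tag{11}
$$
The symbol $s=\alpha+\beta\operatorname{sgn}\xi$ is real, and $\sigma$ can be chosen in terms of $\alpha$, $\beta$ and $\min(\delta,1)$. For $\delta=\infty$, equations (1) and (5) coincide on all of $X^2$.

It remains to track the background. Let $u$ be either a $\mathcal Z^2$-valued solution of (1), or an $X^2$-valued solution of (5) with the above $S$ and $g$. In both cases $u_t+iu_{xx}-\alpha u\,\partial|u|^2$ is $iu$ times a real function. Hence
$$
\partial_t|u|^2=\partial\big(2\operatorname{Im}(\bar uu_x)+\alpha|u|^4\big)=2\operatorname{Im}(\bar uu_{xx})+2\alpha|u|^2\partial|u|^2 . \tag{12}
$$
The right side is a locally Lipschitz map from $X^2$ to $L^2$. Thus $|u(t)|^2-|u(0)|^2$ belongs to $C(I;L^2)$ and depends continuously on $u\in C(I;X^2)$. In particular, $\mathcal Z^2_\rho$ is preserved, and (11) applies to every solution in $C(I;\mathcal Z^2)$.

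Since $|\rho_\phi-\rho_\psi|\le\|\phi-\psi\|_{L^\infty}$, the phase in (11) depends continuously on the data. Theorem A now follows from Proposition 4.

Corollary C follows from the continuous dependence on $(\phi,g)$, together with (12). Indeed, as $\delta\to\infty$ we have $\|G_\delta\|_{L^1}\to0$ and $\rho_{\phi_\delta}^2/\delta\le\|\phi_\delta\|_{L^\infty}^2/\delta\to0$. ∎

## 4. Proof of Theorem B

Until the last step, $u$ is a solution of (1) with data in $X^\infty\cap\mathcal Z^2_\rho$, where $\rho\ge0$. Put
$$a=\alpha/2,\qquad r=|u|^2,\qquad n=r-\rho^2 .$$
By Theorem A and the equation, $n$, $u_x$ and $u_t$ are smooth in time with values in every $H^k$, and $u$ is bounded on compact time intervals. This justifies all computations below. We use repeatedly that $K$ is symmetric, commutes with $\partial$, and preserves real functions.

### 4.1. Reduction to a real potential

Let $J=\operatorname{Im}(\bar uu_x)$. By (12), there is a smooth real function $\theta$ with
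$$
\theta_x=an,\qquad\theta_t=2aJ+2a^2(r^2-\rho^4).
$$
For $U=e^{i\theta}u$, direct differentiation gives
$$
e^{-i\theta}\big(U_t+iU_{xx}-2a\rho^2U_x\big)
=u_t+iu_{xx}+i\theta_tu-2aru_x-ar_xu-ia^2(r^2-\rho^4)u .
$$
Substitute $u_t+iu_{xx}=(2ar_x+i\beta Kn)u$ and $2ru_x=(r_x+2iJ)u$. The right side becomes $i\big(\beta Kn+a^2(r^2-\rho^4)\big)u$.

Set $v(t,x)=U(t,x-2a\rho^2t)$. From now on, $r=|v|^2$ and $n=r-\rho^2$ denote the translated functions. Then
$$
v_t+iv_{xx}=iVv,\qquad V=\beta p+W,\qquad p=Kn,\qquad W=a^2(r^2-\rho^4). \tag{13}
$$

Since $v_{xx}=iv_t+Vv$, we have
$$\frac d{dt}\|v_x\|^2=-2\operatorname{Re}\int v_{xx}\bar v_t=-\int Vr_t.$$
Thus the energy
$$
E=\int\Big(|v_x|^2+\frac\beta2\,nKn+\frac{a^2}3(r+2\rho^2)\,n^2\Big) \tag{14}
$$
is conserved. It equals the functional $\mathcal H_1(u)$ of [ABIK]. In the form (14), each of its three terms is nonnegative when $\beta\ge0$.

### 4.2. The second-order identity

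Put
$$
j=\operatorname{Im}(\bar vv_x),\qquad
Y=a^2\int_{\rho^2}^r(2\tau^2-\rho^4)\,d\tau,\qquad
\Phi=a^4\int_{\rho^2}^r(\tau^2-\rho^4)^2\,d\tau .
$$

**Lemma 5.** *For all $\alpha,\beta\in\mathbb R$, the functional*
$$
F=\int\Big(|v_t|^2-rV^2-a^2rr_x^2+\beta\,jKj+\frac\beta4\,p\,r_{xx}+\Phi+\beta Yp+\frac{\beta^2}2\,rp^2\Big)
$$
*satisfies*
$$
\frac{dF}{dt}=\frac{\alpha^2-\beta^2}2\int r_t\,r_x^2 . \tag{15}
$$

*Proof.* Let $q=|v_x|^2$. The local mass and momentum laws for (13) are
$$
r_t=2j_x,\qquad j_t=\partial\big(2q-\tfrac12r_{xx}\big)+rV_x . \tag{16}
$$
The first of these, and the formula $\bar vv_x=\frac12r_x+ij$, give
$$
p_t=2\,\partial Kj,\qquad 4rq=r_x^2+4j^2. \tag{17}
$$

We need one special property of $K$:
$$
\int\big(j_x\,p^2+2r_x\,p\,Kj\big)=\int j_x\,r_x^2 . \tag{18}
$$
To prove it, take nonzero frequencies with $\xi_1+\xi_2+\xi_3=0$. Let $c_l=\coth(\delta\xi_l)$, or $c_l=\operatorname{sgn}\xi_l$ if $\delta=\infty$. The addition formula for $\coth$, or its limit as $\delta\to\infty$, reads
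$$c_2c_3+c_1c_3+c_1c_2=-1.$$
Multiply by $i\xi_1\xi_2\xi_3\,\hat j(\xi_1)\hat n(\xi_2)\hat n(\xi_3)$ and integrate over $\xi_1+\xi_2+\xi_3=0$. This gives (18).

*Step 1: the leading term.* Differentiating (13) in time gives
$$\frac d{dt}\|v_t\|^2=2\int V_t\operatorname{Re}(iv\bar v_t).$$
By (13) again, $2\operatorname{Re}(iv\bar v_t)=2q-r_{xx}+2rV$. Hence
$$
\frac d{dt}\int\big(|v_t|^2-rV^2\big)=\int(W_t+\beta p_t)(2q-r_{xx})-\int r_tV^2 . \tag{19}
$$

*Step 2: the term with $W_t$.* We have $W_t=2a^2rr_t$ and $\int r_tj^2=2\int j_xj^2=0$. Also,
$$\frac d{dt}\int rr_x^2=-\int r_t\,(r_x^2+2rr_{xx}).$$
So (17) gives
$$
\int W_t(2q-r_{xx})=a^2\int r_t\,(r_x^2-2rr_{xx})=a^2\frac d{dt}\int rr_x^2+2a^2\int r_tr_x^2 . \tag{20}
$$

*Step 3: the term with $p_t$.* By (17), integration by parts and (16),
$$\int p_t\big(2q-\tfrac12r_{xx}\big)=-2\int(j_t-rV_x)\,Kj.$$
By symmetry of $K\partial^2$, we also have $\frac12\int p_tr_{xx}=\frac14\frac d{dt}\int p\,r_{xx}$. Thus
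$$
\int p_t(2q-r_{xx})=-\frac d{dt}\int\Big(jKj+\frac14\,p\,r_{xx}\Big)+2\int rV_x\,Kj . \tag{21}
$$

*Step 4: the remaining terms.* We claim that
$$
2\beta\int rV_x\,Kj-\int r_tV^2=-\frac d{dt}\int\Big(\Phi+\beta Yp+\frac{\beta^2}2rp^2\Big)-\frac{\beta^2}2\int r_tr_x^2 . \tag{22}
$$
Insert $V=\beta p+W$ on the left and collect powers of $\beta$.

The term without $\beta$ is $-\int r_tW^2=-\frac d{dt}\int\Phi$.

For the coefficient of $\beta$, note that $rW_x=\partial(Y+a^2\rho^4n)$ and $2Wr_t=\partial_t(Y-a^2\rho^4n)$. Using (17) and $\int np_t=\int n_tp$, we get
$$
2\int rW_x\,Kj-2\int r_tWp
=-\int(Y+a^2\rho^4n)\,p_t-\int(Y_t-a^2\rho^4n_t)\,p
=-\frac d{dt}\int Yp .
$$

For the coefficient of $\beta^2$, integrate by parts and then use (18) with $j_x=\frac12r_t$:
$$
\begin{aligned}
2\int rp_x\,Kj-\int r_tp^2
&=-2\int r_x\,p\,Kj-\int rpp_t-\int r_tp^2\\
&=-\frac12\int r_tr_x^2-\frac12\int r_tp^2-\int rpp_t\\
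&=-\frac12\int r_tr_x^2-\frac12\frac d{dt}\int rp^2 .
\end{aligned}
$$
This proves (22). Substituting (20), (21) and (22) into (19) gives (15), since $2a^2=\alpha^2/2$. ∎

### 4.3. The a priori bounds

Assume $\beta\ge0$. Constants now depend only on $\alpha,\beta,\delta,\rho$ and an upper bound for $\|\phi\|_{X^2}+\||\phi|^2-\rho^2\|$. We use that $K$ maps $H^1$ boundedly into $L^2$, and that, up to the translation in $x$,
$$
v_x=e^{i\theta}(u_x+ianu),\qquad
v_{xx}=e^{i\theta}\big(u_{xx}+2ianu_x+ian_xu-a^2n^2u\big). \tag{23}
$$
In particular, $E\le C$.

*First-order bounds.* By (14), $\|v_x\|^2\le E$. On an interval $A$ of length one,
$$\sup_A|v|\le\|v\|_{L^2(A)}+\|v_x\|,\qquad \|v\|_{L^2(A)}^2\le\rho^2+\|n\|.$$
Hence $\|r\|_{L^\infty}\le2(\rho^2+\|n\|+E)$.

If $\alpha\rho\ne0$, then (14) gives $\frac23a^2\rho^2\|n\|^2\le E$, so $\|n\|\le C$. In general, (16) and (17) give
$$
\Big|\frac d{dt}\|n\|^2\Big|=4\Big|\int r_xj\Big|\le4\int rq\le4E\|r\|_{L^\infty}\le C(1+\|n\|),
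$$
so $\|n\|\le C(1+|t|)$. With (23), we conclude that
$$
\|u\|_{X^1}+\|v\|_{X^1}+\|n\|\le C. \tag{24}
$$
If $\alpha\rho\neq0$, this holds on the whole lifespan. Otherwise it holds on the part of the lifespan where $|t|\le t_0$, for any fixed $t_0$. In that case the constants here and below also depend on $t_0$.

*Second-order bound.* By (24), the functions $r_x$, $j$, $p$, $V$ and $Y$ are bounded in $L^2$, and $\Phi$ is bounded in $L^1$. Put $\mu=1+\|v_t\|$. By (13) and (23),
$$\mu\sim1+\|v_{xx}\|\sim1+\|u_{xx}\|.$$
It follows that
$$
\|r_t\|+\|r_{xx}\|+\|Kj\|\le C\mu,\qquad
\|r_x\|_{L^\infty}\lesssim\|r_x\|^{1/2}\|r_{xx}\|^{1/2}\le C\mu^{1/2}.
$$
Thus $F=\|v_t\|^2+O(\mu)$, and $F+C_1\sim\mu^2$ for a sufficiently large constant $C_1$. By Lemma 5,
$$
|F'|\le|\alpha^2-\beta^2|\,\|r_t\|\,\|r_x\|\,\|r_x\|_{L^\infty}
\le C|\alpha^2-\beta^2|\,(F+C_1)^{3/4}.
$$
Integration gives $(F+C_1)^{1/4}\le C(1+|\alpha^2-\beta^2||t|)$, and therefore
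$$
\|u_{xx}(t)\|\le C\big(1+|\alpha^2-\beta^2|\,|t|\big)^2. \tag{25}
$$

*General data.* Let $\phi\in\mathcal Z^2_\rho$, with maximal solution $u$. By (4), $\chi_\varepsilon*\phi-\phi\to0$ in $H^2$. So the data $\chi_\varepsilon*\phi$ lie in $X^\infty\cap\mathcal Z^2_\rho$ and converge to $\phi$ in $\mathcal Z^2$.

Their solutions satisfy (24) and (25) uniformly in $\varepsilon$. By Section 3, they converge to $u$ in $C(I;\mathcal Z^2)$ on every compact interval $I$ in its lifespan. Hence the bounds on $\|u\|_{X^1}$, $\|n\|$ and $\|u_{xx}\|$ hold for $u$ as well.

In particular, $\|u(t)\|_{X^2}$ stays bounded on bounded time intervals, so $u$ is global. Uniqueness, continuous dependence and persistence of regularity on every compact interval follow from Sections 2.3 and 3. When $\alpha\rho\ne0$, the constants do not depend on time, which gives (2). ∎
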